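\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{theorem}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newenvironment{rem}{\noindent{\bf Remark.}}{\par\medskip}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.}}{\hbox{}\hfill $\Box$\par\medskip}

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}

\begin{document}

\title{Degeneracy loci in the duals of centralizers in reductive Lie algebras}
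\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a reductive Lie algebra of rank $l$, and let $K$ be the centralizer of an element of $\g$. Elashvili's conjecture, now a theorem, says that a generic linear function on $K$ has a stabilizer of dimension $l$. We prove that, for every $m$, the linear functions whose stabilizer has dimension at least $l+2m$ form a set of codimension at least $m$. The conjecture is the case $m=1$. The proof is the same for all types, and it also works in very good positive characteristic. Then we show that the bound is optimal: for every $m$ it is attained in a simple Lie algebra. As an application we get that $\ind(K/\mf{z})\leq l+\dim\mf{z}$ for every ideal $\mf{z}$ of $K$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a connected reductive group of rank $l$ over an algebraically closed field $k$, and let $\g$ be its Lie algebra. Throughout we assume the following.
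\begin{itemize}
\item[(H)] The derived group of $G$ is simply connected, the characteristic of $k$ is $0$ or good for $G$, and $G$ has a representation $\rho$ whose trace form $\kappa$ on $\g$ is nondegenerate.
\end{itemize}
In characteristic $0$ this puts no restriction on the reductive Lie algebra $\g$. In positive characteristic it holds for $\GL_n$, and for the simply connected simple groups if the characteristic is very good (\cite{ss}, I.5.3).

For a finite-dimensional Lie algebra $K$ and $f\in K^*$ we write $K^f$ for the radical of the alternating form $f([\,\cdot\,,\cdot\,])$ on $K$. The smallest value of $\dim K^f$ is the index $\ind(K)$. We are concerned with the case where $K=C_\g(x)$ is the centralizer of some $x\in\g$. Then $\dim K^f-l$ is even, and it is nonnegative by Vinberg's inequality (\cite{panyushev}, 1.6, 1.7; see also Lemma \ref{lem:divisors}). So it is natural to consider the closed sets
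$$\Sigma_m(K)=\{f\in K^*\mid \dim K^f\geq l+2m\},\qquad m\geq 0.$$

Elashvili conjectured that in characteristic $0$ we have $\ind(K)=l$, or equivalently, that $\codim\Sigma_1(K)\geq 1$. Yakimova proved this for the classical types (\cite{yak1}), and de Graaf settled the exceptional types by computer (\cite{graaf}). Later Charbonnel and Moreau gave a proof in which a computer is needed for a few rigid orbits only (\cite{cm}). The set $\Sigma_1(K)$ has been studied further because of its role in the invariant theory of $K$. In characteristic $0$ its codimension is at least $3$ in type $A$ (\cite{yak2}, \S 5) and at least $2$ in type $C$ (\cite{ppy}, \S 3). In all other types it can be $1$ (\cite{ppy}, 3.9). For the sets $\Sigma_m(K)$ with $m\geq 2$ we know of no earlier general bound, apart from what follows from their inclusion in $\Sigma_1(K)$. The purpose of this paper is to find the optimal one.

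\begin{thm}\label{thm:main}
Let $x\in\g$ and $K=C_\g(x)$. Then for all $m\geq 0$ every irreducible component of $\Sigma_m(K)$ has codimension at least $m$ in $K^*$.
\end{thm}

\begin{thm}\label{thm:sharp}
Suppose that $k$ has characteristic $0$. Let $m\geq 1$, and let $N$ be $4m(m+1)$ or $4m(m+1)+1$. Then there is a nilpotent $e\in\so_N$ such that $\Sigma_m(C_{\so_N}(e))$ has codimension exactly $m$.
\end{thm}

For Theorem \ref{thm:main} we may suppose that $x=e$ is nilpotent. We represent $f\in K^*$ by an $a\in\g$, and consider power series $\gamma=e+ta+\cdots$. In Section \ref{sec:series} we show that a large $K^f$ forces the affine Springer fibre of $\gamma$ to be large. In Section \ref{sec:codim} we show that this can only happen for few $\gamma$. This proves the theorem, without a division into cases and without assuming Elashvili's conjecture. There we also give the application to quotients of $K$. Section \ref{sec:equality} contains the proof of Theorem \ref{thm:sharp} and some further examples.

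Several of our tools are well known in other contexts. Affine Springer fibres and generic lifts of nilpotent elements were introduced by Kazhdan and Lusztig (\cite{kl}), and studied further by Yun (\cite{yun}). Bounding the dimension of such a fibre by the orbit of a regular point under the centralizer is an idea from \cite{kl}, \cite{bez} and \cite{ngo}. The count in Lemma \ref{lem:count} is a form of the semismallness of the affine Springer map, for which we refer to \cite{bkv}; see also \cite{gkm}. The shape of the inequality in Theorem \ref{thm:main} is that of Ng\^o's $\delta$-regularity (\cite{ngo}). We give direct proofs of the statements of this kind that we need.

\section{Preliminaries}\label{sec:prelim}

We fix a Borel subgroup of $G$ with unipotent radical $U$, and a maximal torus $T$ in it. We put $\mf{n}=\Lie(U)$. Hypothesis (H) implies the standard hypotheses of \cite{jantzen}, and it is preserved by extensions of $k$. So we have the following facts (\cite{jantzen}, \S\S 2, 7, 10, and \cite{steinberg}, Theorem 3.14).
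\begin{enumerate}
\item[(F1)] For $x\in\g$ we have $\Lie(C_G(x))=C_\g(x)$. If $x$ is semisimple then $C_G(x)$ is a Levi subgroup; in particular it is connected.
\item[(F2)] If $e\in\g$ is nilpotent then $\dim(Ge\cap\mf{n})=\frac12\dim Ge$. Hence $Ge\cap\mf{n}$ has codimension $\frac12(\dim C_\g(e)-l)$ in $\mf{n}$.
\item[(F3)] The adjoint quotient is a map $\chi:\g\to k^l$, which is constant on the nilpotent elements. If $e_0$ is regular nilpotent, then $\dim C_\g(e_0)=l$ and $\chi$ is smooth at $e_0$.
\item[(F4)] The regular semisimple elements are the elements where a certain nonzero polynomial, the discriminant, does not vanish. The fibre of $\chi$ through such an element is a single orbit.
\end{enumerate}

Following Bardsley and Richardson (\cite{br}) we define $\phi:G\to\g$ by
$$\kappa(\phi(g),y)=\Tr\big((\rho(g)-1)\,d\rho(y)\big)\quad\text{for all } y\in\g.$$
Then $\phi(hgh^{-1})=\Ad(h)\phi(g)$, $\phi(1)=0$, and the differential of $\phi$ at $1$ is the identity.

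Set $A=k[[t]]$ and $F=k((t))$. We write $\g(A)=\g\otimes A$ and $\g(F)=\g\otimes F$. An element of $\g(F)$ is called regular semisimple if it is so over an algebraic closure $\overline{F}$. For two $A$-lattices $L,L'$ in a finite-dimensional $F$-space we put
$$[L:L']=\dim_k L/(L\cap L')-\dim_k L'/(L\cap L').$$
This is the valuation of the determinant of any automorphism mapping $L$ onto $L'$. So it is additive with respect to a subspace and the corresponding quotient.

Next we recall some facts on the affine Grassmannian $\Gr=G(F)/G(A)$ (see \cite{zhu}). To a point $y=gG(A)$ we attach the lattice $L_y=\Ad(g)\g(A)$. The tangent space of $\Gr$ at $y$ is $\g(F)/L_y$. The orbits of $G(A)$ are smooth varieties of finite dimension. Let $I\subset G(A)$ be the preimage of $U$ under reduction modulo $t$, and $\mf{i}=\mf{n}+t\g(A)$. The orbits of $I$ are the sets $X_\mu=It^\mu G(A)/G(A)$, where $\mu$ runs over the cocharacters of $T$. Every $G(A)$-orbit is a finite union of these, and
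\begin{equation}\label{eq:cell}
\dim X_\mu=\dim_k \mf{i}/(\mf{i}\cap L_y)\quad\text{for all } y\in X_\mu.
\end{equation}
The affine Springer fibre of $\gamma\in\g(F)$ is the closed subscheme $\Gr_\gamma$ of $\Gr$ given by the condition $\gamma\in L_y$.

\section{Lifting to power series}\label{sec:series}

Let $\gamma\in\g(A)$ be regular semisimple. We consider the alternating form
$$B_\gamma(u,v)=\kappa(\gamma,[u,v])$$
on $\g(F)$. Its radical is the centralizer $\mf{t}_\gamma$ of $\gamma$, which has dimension $l$. Since $A$ is a discrete valuation ring, $\g(A)$ has a basis $u_1,v_1,\ldots,u_q,v_q,w_1,\ldots,w_l$ with $B_\gamma(u_i,v_i)=t^{\nu_i}$, and such that all other pairs of basis elements are orthogonal. We put
$$j(\gamma)=\nu_1+\cdots+\nu_q.$$
This is the valuation of the Pfaffian of $B_\gamma$ on $\g(A)/(\g(A)\cap\mf{t}_\gamma)$.

\begin{lem}\label{lem:divisors}
Write $\gamma=e+ta+\cdots$ with $e,a\in\g$. Let $K=C_\g(e)$, and let $f\in K^*$ be the restriction of $\kappa(a,\cdot)$. Then
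$$\dim K=l+2\,\#\{i\mid \nu_i\geq 1\},\qquad \dim K^f=l+2\,\#\{i\mid \nu_i\geq 2\}.$$
In particular, if $f\in\Sigma_m(K)$ then $j(\gamma)\geq\frac12(\dim K-l)+m$.
\end{lem}

\begin{pf}
Modulo $t$ the form $B_\gamma$ becomes $\kappa(e,[\,\cdot\,,\cdot\,])$, whose radical is $K$. So $K$ has a basis consisting of the reductions of the $w_i$, along with the reductions of those $u_i,v_i$ that have $\nu_i\geq 1$. This gives the first formula.

Now let $u,v\in\g(A)$ have reductions $\bar u,\bar v\in K$. We have $\kappa(e,[\bar u,\g])=\kappa(e,[\g,\bar v])=0$, and therefore
$$B_\gamma(u,v)\equiv t\,\kappa(a,[\bar u,\bar v])=t\,f([\bar u,\bar v])\pmod{t^2}.$$
So $K^f$ is spanned by the reductions of the $w_i$ and of those $u_i,v_i$ that have $\nu_i\geq 2$. This is the second formula. Finally, $j(\gamma)$ is at least the sum of the two cardinalities.
\end{pf}

We note that every $f\in K^*$ arises in this way. Indeed, $\kappa$ is nondegenerate, and the set $e+ta+t^2\g(A)$ is Zariski dense in $\g(F)$, so that it contains regular semisimple elements.

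The next two statements relate $j(\gamma)$ to the affine Springer fibre.

\begin{lem}\label{lem:regular}
Let $\gamma\in\mf{i}$ be regular semisimple. Then there is a point $y\in\Gr_\gamma$ with
$$[\,\mf{t}_\gamma\cap\g(A):\mf{t}_\gamma\cap L_y\,]=j(\gamma).$$
\end{lem}

\begin{pf}
Let $e_0\in\g$ be regular nilpotent. Since $\gamma$ is nilpotent modulo $t$, we have $\chi(\gamma)\equiv\chi(e_0)$ modulo $t$. By (F3) and Hensel's lemma there is a $\gamma'\in e_0+t\g(A)$ with $\chi(\gamma')=\chi(\gamma)$. By (F4) the elements $\gamma$ and $\gamma'$ are conjugate over $\overline F$. So the elements of $G$ that map $\gamma'$ to $\gamma$ form a torsor over $F$ under the centralizer of $\gamma$. By (F1) this centralizer is a torus. As $k$ is algebraically closed, every torsor over $F$ under a torus is trivial (\cite{serre}, Chapter X, \S 7). Hence there is a $g\in G(F)$ with $\Ad(g)\gamma'=\gamma$. We put $y=gG(A)$, which lies in $\Gr_\gamma$.

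Write $L=\g(A)$, and let $\overline L$, $\overline L_y$ be the images of $L$, $L_y$ in $\g(F)/\mf{t}_\gamma$. The Pfaffian of $B_\gamma$ on $\overline L$ has valuation $j(\gamma)$, and on $\overline L_y$ it has valuation $j(\gamma')$. But $j(\gamma')=0$ by Lemma \ref{lem:divisors}, because $\dim C_\g(e_0)=l$. Under a change of basis the Pfaffian is multiplied by the determinant. Therefore $[\overline L:\overline L_y]=-j(\gamma)$. On the other hand $\Ad(g)$ preserves $\kappa$, so that its determinant is $\pm1$. Hence
$$0=[L:L_y]=[\,\mf{t}_\gamma\cap L:\mf{t}_\gamma\cap L_y\,]+[\overline L:\overline L_y],$$
and the lemma follows.
\end{pf}

\begin{prop}\label{prop:fibre}
Let $\gamma\in\mf{i}$ be regular semisimple. Then there is a cocharacter $\mu$ such that $\dim(X_\mu\cap\Gr_\gamma)\geq j(\gamma)$.
\end{prop}

\begin{pf}
Write $j=j(\gamma)$, and let $y$ be as in Lemma \ref{lem:regular}. Then we can choose $\lambda_1,\ldots,\lambda_j$ in $\mf{t}_\gamma\cap\g(A)$ that are linearly independent over $k$ modulo $L_y$. Let $R=k[[s_1,\ldots,s_j]]$, with maximal ideal $\mf{m}$, and put
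$$\lambda=s_1\lambda_1+\cdots+s_j\lambda_j\in\g(R[[t]]).$$
The map $\phi$ induces an isomorphism between the formal completion of $G$ at $1$ and that of $\g$ at $0$. So there is a unique $h\in G(R[[t]])$ with $h\equiv1$ modulo $\mf{m}$ and $\phi(h)=\lambda$. Modulo $\mf{m}^2$ we have $h=1+\lambda$.

We claim that $\Ad(h)\gamma=\gamma$. To see this, adjoin $\epsilon$ with $\epsilon^2=0$, and let $u=1+\epsilon\gamma$ be the element of $G(R[[t]][\epsilon])$ that corresponds to $\gamma$. Then $uhu^{-1}\equiv 1$ modulo $\mf{m}$, and
$$\phi(uhu^{-1})=\Ad(u)\lambda=\lambda+\epsilon[\gamma,\lambda]=\lambda.$$
The uniqueness of $h$ also holds over $R[[t]][\epsilon]$. Hence $uhu^{-1}=h$. This means that $huh^{-1}=u$, which is the claim.

Let $X$ be the $G(A)$-orbit of $y$, and $Z=X\cap\Gr_\gamma$. By the claim $h\cdot y$ is an $R$-valued point of $Z$, which reduces to $y$ modulo $\mf{m}$. Its tangent map sends $\partial/\partial s_i$ to the class of $\lambda_i$ in $\g(F)/L_y$, so it is injective. It follows that the corresponding homomorphism from the completed local ring of $Z$ at $y$ to $R$ is surjective. Therefore $\dim Z\geq\dim R=j$. Since $X$ is a finite union of orbits $X_\mu$, one of them meets $Z$ in a set of dimension at least $j$.
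\end{pf}

\section{Bounding the codimension}\label{sec:codim}

For $r\geq 2$ we set $\mf{i}_r=\mf{i}/t^r\g(A)$. We identify $\mf{i}_2$ with $\mf{n}\times\g$, by sending $e+ta$ to $(e,a)$.

\begin{lem}\label{lem:count}
Let $\mu$ be a cocharacter and $n\geq 0$. Then there are an $r\geq 2$ and a closed subset $D_\mu\subset\mf{i}_r$ of codimension at least $n$, which contains the image of every $\gamma\in\mf{i}$ with $\dim(X_\mu\cap\Gr_\gamma)\geq n$.
\end{lem}

\begin{pf}
The lattice $t^r\g(A)$ is stable under $I$. So for large $r$ it is contained in $L_y$ for all $y\in X_\mu$. Then the condition $\gamma\in L_y$ only depends on the image of $\gamma$ in $\mf{i}_r$, and we can form the variety
$$S=\{(\gamma,y)\in\mf{i}_r\times X_\mu\mid\gamma\in L_y\}.$$
By (\ref{eq:cell}) each fibre of $S\to X_\mu$ is a subspace of $\mf{i}_r$ of codimension $\dim X_\mu$. Hence $\dim S=\dim\mf{i}_r$. So the constructible set of points of $\mf{i}_r$ over which the fibre of $S\to\mf{i}_r$ has dimension at least $n$ is of codimension at least $n$. We let $D_\mu$ be its closure.
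\end{pf}

\begin{prop}\label{prop:codim}
Suppose that $k$ is uncountable. Let $Y\subset\mf{i}_2$ be irreducible and locally closed, and let $n\geq 0$. Suppose that $j(\gamma)\geq n$ for every regular semisimple $\gamma\in\mf{i}$ whose image in $\mf{i}_2$ lies in $Y$. Then $Y$ has codimension at least $n$.
\end{prop}

\begin{pf}
Let $Y_r$ be the preimage of $Y$ in $\mf{i}_r$. It is irreducible, and has the same codimension as $Y$. Let $k_0\subset k$ be a countable algebraically closed subfield over which $G$, $\mf{n}$, $Y$ and the countably many sets $D_\mu$ are defined. The transcendence degree of $k$ over $k_0$ is infinite. So we can choose $\gamma=e+ta+t^2a_2+\cdots$ such that $(e,a)$ is a generic point of $Y$ over $k_0$, and the coordinates of $a_2,a_3,\ldots$ are algebraically independent over $k_0(e,a)$. Then for every $r$ the image of $\gamma$ in $\mf{i}_r$ is a generic point of $Y_r$ over $k_0$.

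The set $e+ta+t^2\g(A)$ contains regular semisimple elements. So some coefficient of the discriminant, viewed as a power series in $t$, is a nonzero function on $Y_r$ for large $r$. This function is defined over $k_0$, and hence does not vanish at $\gamma$. So $\gamma$ is regular semisimple, and $j(\gamma)\geq n$. By Proposition \ref{prop:fibre} and Lemma \ref{lem:count} there is a $\mu$ such that the image of $\gamma$ lies in $D_\mu\subset\mf{i}_r$. As this image is generic we get $Y_r\subset D_\mu$. So $Y_r$ has codimension at least $n$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
The statement is not affected by an extension of $k$, so we may assume that $k$ is uncountable. Let $x=x_s+e$ be the Jordan decomposition of $x$. By (F1) the group $C_G(x_s)$ is a Levi subgroup. It has rank $l$ and satisfies (H), and $K$ is the centralizer of $e$ in its Lie algebra. So we may also assume that $x=e$ is nilpotent.

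Suppose that $\Sigma_m(K)$ is not empty, and let $c$ be the smallest codimension of its components. Put $d=\frac12(\dim K-l)$. Let $E$ be the set of all $a\in\g$ such that the restriction of $\kappa(a,\cdot)$ to $K$ lies in $\Sigma_m(K)$. This restriction defines a surjective linear map $\g\to K^*$, so $E$ has codimension $c$ in $\g$. Now consider the constructible set
$$Y'=\{(\Ad(g)e,\Ad(g)a)\mid g\in G,\ a\in E\}\cap(\mf{n}\times\g).$$
It projects onto $Ge\cap\mf{n}$. Since $E$ is stable under $C_G(e)$, all fibres of this projection are conjugates of $E$. So by (F2) the set $Y'$ has codimension $d+c$ in $\mf{n}\times\g=\mf{i}_2$. Let $Y\subset Y'$ be an irreducible locally closed subset of this codimension.

By Lemma \ref{lem:divisors} every regular semisimple $\gamma\in\mf{i}$ that lies over $Y$ has $j(\gamma)\geq d+m$. So Proposition \ref{prop:codim} yields $d+c\geq d+m$.
\end{pf}

\begin{cor}\label{cor:ideal}
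Let $x\in\g$ and $K=C_\g(x)$. Every subvariety of $K^*$ of codimension $c$ contains an $f$ with $\dim K^f\leq l+2c$. Furthermore, for every ideal $\mf{z}$ of $K$ we have
$$\ind(K/\mf{z})\leq l+\dim\mf{z}.$$
\end{cor}

\begin{pf}
By Theorem \ref{thm:main} the subvariety is not contained in $\Sigma_{c+1}(K)$. Since $\dim K^f-l$ is even, this is the first statement. We apply it to the annihilator $\mf{z}^\perp=(K/\mf{z})^*$, which has codimension $c=\dim\mf{z}$. For $f\in\mf{z}^\perp$ we have $\mf{z}\subset K^f$ and $(K/\mf{z})^f=K^f/\mf{z}$. So $\ind(K/\mf{z})\leq l+2c-c$.
\end{pf}

For $\mf{z}=0$ this is Elashvili's conjecture. The first statement also shows that, if $\Sigma_1(K)$ contains a hypersurface, then $\dim K^f=l+2$ for generic $f$ on that hypersurface.

\section{Cases of equality}\label{sec:equality}

In this section $k$ has characteristic $0$. All nilpotent elements $e$ that we use are even. We let $h$ be the semisimple element of an $\mf{sl}_2$-triple containing $e$, and by the degree of a vector we mean its eigenvalue under $\frac12h$. So $e$ has degree $1$, and $K=C_\g(e)$ is the sum of homogeneous parts $K(i)$ with $i\geq 0$.

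The proof of Theorem \ref{thm:sharp} uses the decomposition of $K$ by the parity of the degree. Such decompositions were related to the index in \cite{py}. The elements $e+a$ below are similar to the cyclic elements of \cite{ekv}.

\medskip

\begin{pf}[Proof of Theorem \ref{thm:sharp}]
We start with the construction of $e$. Let $n\geq 2$ be even. Let $W$ be the orthogonal sum of the irreducible $\mf{sl}_2$-modules of dimensions $n+1$ and $n-1$, each with an invariant nondegenerate symmetric form. Let $u,u'$ be their lowest weight vectors, and define $b\in\so(W)$ by
$$b(v)=(v,u)u'-(v,u')u.$$
Then $b$ has degree $1-n$. Furthermore, $e+b$ cyclically permutes the $2n$ lines spanned by $u,eu,\ldots,e^nu,u',eu',\ldots,e^{n-2}u'$. So its characteristic polynomial is $z^{2n}-\alpha$ for some $\alpha\neq0$. On $W\oplus W$ we take the map $b\oplus 2b$. Its sum with $e$ has characteristic polynomial $(z^{2n}-\alpha)(z^{2n}-4\alpha)$, and hence $4n$ distinct nonzero eigenvalues.

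For $1\leq i\leq m$ we do this with $n=n_i=2(m+1-i)$. We denote the resulting space $W\oplus W$ by $V_i$, the nilpotent element acting on it by $e_i$, and the map $b\oplus2b$ by $a_i$. Let $V_{m+1}$ be a trivial module of dimension $0$ or $1$, with $e_{m+1}=a_{m+1}=0$. Then the orthogonal sum $V=V_1\oplus\cdots\oplus V_{m+1}$ has dimension $N$. We put
$$\g=\so(V),\qquad e=\sum_i e_i,\qquad a=\sum_i a_i,$$
and let $\kappa$ be the trace form of $V$. We have $\g=\bigoplus_{i\leq j}\g_{ij}$, where $\g_{ii}=\so(V_i)$ and $\g_{ij}\cong V_i\otimes V_j$ for $i<j$. Accordingly $K=\bigoplus_{i\leq j}K_{ij}$. For $i\leq m$ the degrees occurring in $\g_{ii}$ lie between $-n_i$ and $n_i$. The part of degree $n_i$ is spanned by a single element $z_i$, which lies in $K$.

Write $\g=\g_\ev\oplus\g_\od$ and $K=K_\ev\oplus K_\od$ for the decompositions by the parity of the degree. The odd part of $V$ has dimension $l$, and the even part has dimension $l$ or $l+1$. From this we get $\dim\g_\od-\dim\g_\ev=l$. The two maps $\g_\ev\to\g_\od$ and $\g_\od\to\g_\ev$ given by $\ad e$ are adjoint up to sign, so they have the same rank. Therefore
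$$\dim K_\od-\dim K_\ev=l.$$

Let $P\subset K^*$ be the space of linear functions that vanish on $K_\ev$ and on all $K_{ij}$ with $i<j$. For $f'\in P$ both $K_\ev$ and $K_\od$ are isotropic for the form $f'([\,\cdot\,,\cdot\,])$. Hence
$$\dim K^{f'}=l+2\dim(K^{f'}\cap K_\ev).$$
Now $z_i\in K_\ev$, and $[z_i,K_{ii}\cap K_\od]=0$ because the elements of $K_\od$ are sums of elements of positive degree. It follows that $f'([z_i,K])=0$. So $z_1,\ldots,z_m\in K^{f'}\cap K_\ev$, and we conclude that $P\subset\Sigma_m(K)$.

Let $f\in P$ be the restriction of $\kappa(a,\cdot)$. The spaces $K_{ij}$ are mutually orthogonal for $f([\,\cdot\,,\cdot\,])$, so $K^f$ is the sum of its intersections with them. We determine enough of these intersections in two steps.

First we show that $K^f\cap K_{ij}=0$ for $i<j$. Put $\gamma_i=e_i+ta_i$ and $\gamma=e+ta$. Let $\tau\in\overline F$ satisfy $\tau^{n_i}=t$. Conjugating by the map that multiplies the vectors of degree $p$ by $\tau^p$, we transform $\gamma_i$ into $\tau(e_i+a_i)$. So for $i\leq m$ all eigenvalues of $\gamma_i$ have valuation $1/n_i$, and these valuations increase strictly with $i$. On $\g_{ij}(F)$ the map $\ad\gamma$ acts as $\gamma_i\otimes1+1\otimes\gamma_j$. Hence all its eigenvalues have valuation $1/n_i$, and its determinant has valuation
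$$\dim V_i\dim V_j/n_i=4\dim V_j.$$
On the other hand, each of the four Jordan blocks of $e_i$ is at least as large as each Jordan block of $e_j$. So also $\dim K_{ij}=4\dim V_j$. Now we apply the proof of Lemma \ref{lem:divisors} to the restriction of $B_\gamma$ to $\g_{ij}(A)$, which is nondegenerate over $F$. For the exponents $\nu_p$ of this restriction we have just shown that $2\sum_p\nu_p=2\,\#\{p\mid\nu_p\geq1\}$. So no $\nu_p$ exceeds $1$, and $K^f\cap K_{ij}=0$.

Secondly we show that $K^f\cap K_{ii}\cap K_\ev$ is spanned by $z_i$, for $i\leq m$. This space is graded, because $a_i$ is homogeneous. Let $y$ be an element of it, of even degree $p\leq n_i-2$. Then $[y,a_i]$ is orthogonal to $K_{ii}$ with respect to $\kappa$, so it lies in $[\g_{ii},e_i]$. Hence there is a $y'\in\g_{ii}$ of degree $p-n_i$ with $[y,a_i]+[y',e_i]=0$. The degree of $[y',a_i]$ is $p-2n_i+1<-n_i$, so that $[y',a_i]=0$. It follows that $y+y'$ commutes with $e_i+a_i$. But $e_i+a_i$ has distinct eigenvalues, so its centralizer in $\so(V_i)$ consists of odd polynomials in $e_i+a_i$. These lie in $\g_\od$, whereas $y+y'\in\g_\ev$. Therefore $y=0$.

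Finally we consider the map $C_G(e)\times P\to K^*$ given by the coadjoint action. Its image lies in $\Sigma_m(K)$. The image of its differential at $(1,f)$ is $P+\ad^*(K)f$. The annihilator of this space in $K$ is
$$K^f\cap\Big(K_\ev+\sum_{i<j}K_{ij}\Big).$$
By the two steps above it is spanned by $z_1,\ldots,z_m$. So $\Sigma_m(K)$ has codimension at most $m$, and by Theorem \ref{thm:main} we have equality.
\end{pf}

There are also examples where a linear subspace suffices. In the following table $\mf{z}$ is the homogeneous part of $K$ of highest degree, which is an ideal. The last column gives an $m$ with $\mf{z}^\perp\subset\Sigma_m(K)$. In the classical types $e$ is given by its partition. We take $n\geq 2$, and in the symplectic case $n\geq4$ even.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
$\g$ & $e$ & $l$ & $\dim K$ & $\dim\mf{z}$ & $m$\\
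\hline
$\so_{4n}$ & $(3^n,1^n)$ & $2n$ & $3n^2-n$ & $n(n-1)/2$ & $n(n-1)/2$\\
$G_2$ & $G_2(a_1)$ & $2$ & $4$ & $1$ & $1$\\
$F_4$ & $F_4(a_3)$ & $4$ & $12$ & $2$ & $2$\\
$\mf{gl}_{4n}$ & $(3^n,1^n)$ & $4n$ & $6n^2$ & $n^2$ & $(n-1)^2$\\
$\mf{sp}_{4n}$ & $(3^n,1^n)$ & $2n$ & $3n^2+n$ & $n(n+1)/2$ & $n(n-3)/2$\\
\hline
\end{tabular}
\end{center}
These entries are checked as follows. Let $f\in\mf{z}^\perp$. In the classical cases $\mf{z}=K(2)$, so the sum $M$ of $K(1)$, $K(2)$ and the centre of $\g$ is isotropic for $f([\,\cdot\,,\cdot\,])$. It has dimension $4n^2+1$ for $\mf{gl}_{4n}$, and $2n^2$ in the other two cases. Then we use $\dim K^f\geq2\dim M-\dim K$. For $G_2$ we have $K=K(1)\oplus K(2)$, so the form vanishes. For $F_4$ the spaces $K(1),K(2),K(3)$ have dimensions $6,4,2$, and $K(0)=0$. The form factors through $K(1)/ke$, so its rank is at most $4$.

So in the first three rows equality holds in Theorem \ref{thm:main} and in Corollary \ref{cor:ideal}. The two exceptional orbits are among the three that were singled out in \cite{graaf} in connection with centralizers in centralizers.

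\medskip

\begin{rem}
In types $A$ and $C$ the results of \cite{yak2} and \cite{ppy} are stronger than Theorem \ref{thm:main} for $m=1$, and we have not determined the smallest possible codimension of $\Sigma_m(K)$ within these two series. However, the last two rows of the table show that it is at most $m+O(\sqrt m)$ for infinitely many $m$. So in none of the classical series can the bound $m$ be replaced by $(1+\varepsilon)m$ with $\varepsilon>0$. We make no claim in bad characteristic, where the map $\phi$ and (F3) are not available.
\end{rem}

\end{document}
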